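# A (5/4 + ε)-approximation for the TBR and rooted SPR distances

Claude

*Autonomous unpublished manuscript*

**Abstract.** The tree bisection and reconnection (TBR) distance and the rooted subtree prune and regraft (rSPR) distance of two binary phylogenetic trees are given by maximum agreement forests. The best known approximation ratios are 3 for TBR and 2 for rSPR. We give a deterministic (5/4 + ε)-approximation for both. The algorithm first cuts one tree into a forest of small pieces. It then solves a configuration linear program over the pieces and resolves their conflicts in the other tree by a random tournament.

## 1. Introduction

### The problem

A *phylogenetic tree* on $X$ is a tree with leaf set $X$ whose other vertices have degree three. For $B\subseteq X$, let $T[B]$ be the smallest subtree of $T$ containing $B$, and let $T|B$ be obtained from $T[B]$ by suppressing vertices of degree two.

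The input consists of phylogenetic trees $T_1,\dots,T_t$ on $X$, with $t\ge2$ and $n=|X|$. In the *unrooted* problem put $R=\emptyset$. In the *rooted* problem a leaf $\rho\in X$ marks the root of every tree, and $R=\{\rho\}$. A set $B\subseteq X$ *agrees* if
$$T_1|(B\cup R)=\dots=T_t|(B\cup R).$$
An *agreement forest on* $S\subseteq X$ is a partition of $S$ into agreeing sets, called *blocks*, such that for every $h$ the subtrees $T_h[B]$ of the blocks are pairwise vertex-disjoint. Its *cost* is the number of blocks minus one. Let OPT be the minimum cost of an agreement forest on $X$.

For two trees, OPT is the TBR distance in the unrooted case [1] and the rSPR distance in the rooted case [3]. Both problems are APX-hard (see [12, 17]). The TBR distance also equals the unrooted hybrid number [14], and the minimum weight of a cherry picking sequence in the sense of Huber, Linz and Moulton [13].

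### Previous results

* **Two unrooted trees.** The best known ratio is 3, due to Whidden and Zeh [21] in 2009. Dempsey, van Iersel, Jones and Zeh [9] raise the problem of reaching 2, or any ratio below 3. They show that the quartet-based linear program cannot achieve this, because its integrality gap tends to 4.
* **Two rooted trees.** The ratio was lowered from 5 [2] to 3 (see [21]), then to 5/2 [19] and 7/3 [7]. Ratio 2 was reached by Schalekamp, van Zuylen and van der Ster [18], with full version [17], and by Chen, Harada and Wang [6]. It is still the best ratio listed in the November 2026 account [20].
* **More than two trees.** Chen, Shi and Wang [8] obtain ratio 3 for rooted trees and 4 for unrooted trees. See also [9].

### New results

**Theorem 1.** For every $0<\varepsilon\le 1$, in both the rooted and the unrooted problem, an agreement forest on $X$ of cost at most
$$\Big(\frac{t+3}{4}+\varepsilon\Big)\,\mathrm{OPT}$$
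can be computed deterministically in time $2^{O(t^3/\varepsilon)}\,n^{O(1)}$.

In particular, **the TBR distance, the unrooted hybrid number and the rSPR distance of two binary trees can be approximated within 5/4 + ε in polynomial time.** This settles the problem raised in [9] and also breaks the factor 2 for rooted trees.

Theorem 1 further improves the known ratios for up to 12 unrooted trees and up to 8 rooted trees. The unrooted SPR distance lies between $d_{\rm TBR}$ and $2d_{\rm TBR}$ [1], so it can be approximated within $5/2+\varepsilon$.

### Approach

Our approach has a resemblance to [13], where two trees are compared by passing to two *forests*. There, picking a common cherry is free, and deleting an edge costs one unit. The edge may lie in either forest and need not be pendant.

The algorithms of [9, 17, 21] pay for cuts in one tree only. We cut both. After free reductions, we spend about $\varepsilon\cdot\mathrm{OPT}$ cuts to break $T_1$ into pieces of constant size. The pieces then interact only by competing for vertices of the other trees. The main new ingredient is Theorem 3, which resolves this competition in one tree at a loss of a factor 5/4.

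Several ideas are borrowed. Cutting an instance into small pieces at a cost of $\varepsilon\cdot\mathrm{OPT}$ is used for multicut in [4]. Rounding a configuration program by independent sampling and contention resolution follows [10]. Analysing a rounding rule along segments of a simplex comes from work on multiway cut [5, 15]. Section 4 adapts the subtree and chain reductions of [1, 3, 16]. Different linear programs, with one variable per block, appear in [11, 17]. The proof of Theorem 1 is self-contained apart from polynomial-time linear programming.

## 2. Preliminaries

Subsets of an agreeing set agree. Hence restricting an agreement forest to a subset of the leaves gives an agreement forest with no more blocks.

If $B$ agrees, then $U_B=T_h|B$ does not depend on $h$. Call a partition of $B$ *convex* if its parts span disjoint subtrees of $U_B$. For each $h$, this is equivalent to the parts spanning disjoint subtrees of $T_h$. So replacing a block of an agreement forest by a convex partition of that block gives an agreement forest.

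A convex partition with $p$ parts is obtained by deleting $p-1$ edges of $U_B$. Conversely, deleting $p-1$ edges gives a convex partition with at most $p$ parts. We obtain the following lemma. Part (a) is the agreement-forest counterpart of the unit cost of an edge deletion in [13, Lemma 4.4].

**Lemma 2.**

(a) Let $e$ be an edge of any $T_h$. *Cut* an agreement forest along $e$ by splitting the block whose subtree contains $e$, if there is one, according to the two sides of $e$. The result is an agreement forest with at most one more block.

(b) The common refinement of convex partitions of $B$ with $p_1,\dots,p_\ell$ parts is convex and has at most $1+\sum_j(p_j-1)$ parts.

*Proof.* In (a), at most one block uses $e$, and its split is convex. For (b), delete the union of the corresponding edge sets of $U_B$. ∎

## 3. Resolving conflicts between random packings

This section concerns an arbitrary tree $T=(V,E)$. A *packing* is a family of pairwise vertex-disjoint nonempty subtrees of $T$. Let $P_1,\dots,P_m$ be independent random packings. We call the indices $1,\dots,m$ *colours*. Colour $i$ is *present* at $v$ if a member of $P_i$ contains $v$. Let $r_i(v)$ be the probability of this event, and assume that
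$$\sum_i r_i(v)=1\qquad\text{for every }v\in V. \tag{1}$$

### 3.1 The tournament

For $x,z\in(0,1]$ define
$$q(x,z)=\frac12+\frac{(x-z)(1+3x+3z)}{16\max\{x,z\}}.$$
Directly from the definition,
$$q(x,z)+q(z,x)=1,\qquad q(x,z)\ge\tfrac12\ \text{ if }x\ge z,\qquad q(x,z)\le\frac{9+3x}{16}. \tag{2}$$
In particular, $1/4\le q\le3/4$.

For each pair $i<k$, draw an independent uniform number $\theta_{ik}=\theta_{ki}\in[0,1]$. The same number is used at all vertices. If $i<k$ are both present at $v$, then $i$ *beats* $k$ at $v$ when $\theta_{ik}<q(r_i(v),r_k(v))$, and otherwise $k$ beats $i$.

If $v\in K\in P_i$ and $i$ beats every other colour present at $v$, the *winner* at $v$ is $W(v)=(i,K)$. If there is no such pair, put $W(v)=\bot$. A *region* is a maximal connected set of vertices having the same winner, other than $\bot$.

**Theorem 3.** Let $\lambda=\sum_i\mathbb E|P_i|$, and let $N$ be the number of regions. Then
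$$\mathbb E N-1\le\tfrac54(\lambda-1).$$

We need three further properties of $q$. Write $q_1=\partial q/\partial x$. Then
$$16\,q_1(x,z)=\begin{cases}3+(z+3z^2)/x^2,&x>z,\\ (1+6x)/z,&x<z.\end{cases}$$
The two expressions coincide at $x=z$. Together with the first identity in (2), this shows that $q$ is continuously differentiable, with $q_1\ge0$.

Next, put $Q(x,z)=q(x,z)+x\,q_1(x,z)$. Then
$$Q(x,z)=\min\Big\{\frac{9+6x}{16},\ \frac{7z-3z^2+2x+9x^2}{16z}\Big\}. \tag{3}$$
Indeed, $Q$ equals the first expression for $x\ge z$ and the second for $x\le z$, and the second minus the first is $(x-z)(2+9x+3z)/(16z)$.

Finally, if $x+z\le1$, then monotonicity gives
$$x\,q(z,x)\le x\,q(1-x,x)=\frac x2+\frac{1-2x}{4}\cdot\frac{x}{\max\{x,1-x\}}\le\frac14. \tag{4}$$

### 3.2 The key inequality

Let $r_1,\dots,r_m$ be positive numbers with sum 1. For $i\ne k$ put
$$f_{ik}=1-r_k\,q(r_k,r_i),\qquad F_i=\prod_{l\ne i}f_{il},\qquad F_{ik}=\prod_{l\ne i,k}f_{il},$$
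and define
$$\begin{aligned}
\alpha_i&=F_i+\sum_{k\ne i}r_ir_k\,q_1(r_i,r_k)\,F_{ik},\\
\beta_i&=\sum_{k\ne i}r_k\,Q(r_i,r_k)\,F_{ki},\\
\gamma_i&=F_i+\sum_{k\ne i}r_k\,q(r_i,r_k)\,F_{ki}.
\end{aligned}$$
In Section 3.3 these will bound the rate at which winners are lost when colour $i$ loses mass ($\alpha_i$), gains mass ($\beta_i$), or exchanges mass without net change ($\gamma_i$).

**Lemma 4.** We have $\gamma_i\le5/4$ for all $i$, and $\alpha_i+\beta_j\le5/4$ for all $i\ne j$.

*Proof.* For a set $J$ of colours and $0<a\le1/2$, define $\mu=\mu(J,a)$ by
$$\prod_{k\in J}(1-ar_k)=1-a\mu.$$
We claim that
$$0\le\mu\le\sum_{k\in J}r_k\qquad\text{and}\qquad\sum_{k\in J}r_k\prod_{l\in J\setminus\{k\}}f_{kl}\le\mu. \tag{5}$$
Let $\prec$ order $J$ by nonincreasing $r_k$. Telescoping gives $\mu=\sum_{k\in J}r_k\prod_{l\prec k}(1-ar_l)$, which proves the first statement. If $l\prec k$, then $q(r_l,r_k)\ge1/2\ge a$, so $f_{kl}\le1-ar_l$. All other factors $f_{kl}$ lie in $[0,1]$. This proves the second statement.

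*The bound on $\gamma_i$.* Let $x=r_i$ and $a=(7-3x)/16$, and let $J$ consist of all colours except $i$. By (2), $q(x,r_k)\le1-a$ and $f_{ik}\le1-ar_k$. Hence (5) gives
$$\gamma_i\le1-a\mu+(1-a)\mu\le1+\frac{(1+3x)(1-x)}{8}\le\frac76.$$

*The bound on $\alpha_i+\beta_j$.* Now let
$$x=r_i,\qquad y=r_j,\qquad a=\frac{7-6x}{16},$$
and let $J$ consist of all colours except $i$ and $j$. By (3), for every $k\ne i$,
$$f_{ik}\le f_{ik}+xr_k\,q_1(x,r_k)=1-r_k+r_kQ(x,r_k)\le1-ar_k. \tag{6}$$
Every term of $\alpha_i$ occurs in the expansion of $\prod_{k\ne i}\big(f_{ik}+xr_kq_1(x,r_k)\big)$, and the remaining terms of the expansion are nonnegative. Therefore
$$\alpha_i\le(1-ay)(1-a\mu).$$

By (3) and (6), the term $k=i$ of $\beta_j$ satisfies
$$x\,Q(y,x)\,F_{ij}\le\frac{7x-3x^2+2y+9y^2}{16}\,(1-a\mu).$$
For $k\in J$ we have $Q(y,r_k)\le(9+6y)/16$. By (4), we also have
$$f_{ki}=1-x+x\,q(r_k,x)\le\varphi(x):=\min\{1,\ \tfrac54-x\}.$$
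Since $F_{kj}=f_{ki}\prod_{l\in J\setminus\{k\}}f_{kl}$, inequality (5) bounds the sum of the terms $k\in J$ of $\beta_j$ by $(9+6y)\varphi(x)\mu/16$. Adding the three bounds,
$$\alpha_i+\beta_j\le A(1-a\mu)+\frac{9+6y}{16}\,\varphi(x)\,\mu, \tag{7}$$
where
$$A=1+\frac{7x-5y-3x^2+6xy+9y^2}{16}=\frac54-\kappa\,(1-x-y),\qquad\kappa=\frac{4+9y-3x}{16}>0.$$

Since $x^2\le x$, we have $A\ge1+x/4-5y/16$. Consequently,
$$16(aA+\kappa)\ge(7-6x)\Big(1+\frac x4\Big)-\frac{35}{16}y+4+9y-3x\ge H(x)+6y,$$
where $H(x)=11-\frac{29}{4}x-\frac32x^2$. The function $H$ is concave, with
$$H(0)=11,\qquad H(1/4)=\tfrac{291}{32}>9,\qquad H(1)=\tfrac94.$$
The function $9\varphi$ is linear on $[0,1/4]$ and on $[1/4,1]$, and takes the values $9,\,9,\,9/4$ at the same three points. So $H\ge9\varphi$ on $[0,1]$. As $\varphi\le1$, it follows that
$$16(aA+\kappa)\ge(9+6y)\,\varphi(x).$$
Substituting this in (7) and using $\mu\le1-x-y$, we get
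$$\alpha_i+\beta_j\le A+\kappa\mu\le A+\kappa(1-x-y)=\tfrac54.\qquad∎$$

### 3.3 The cost of one edge

For an edge $e$, let $c_i(e)$ be the probability that a member of $P_i$ contains $e$. Put $\xi(e)=1-\sum_ic_i(e)$.

**Lemma 5.** For every edge $e=vu$,
$$\Pr[\,W(v)\ne\bot,\ W(u)\ne W(v)\,]\le\tfrac54\,\xi(e).$$

*Proof.* Discard the colours with $r_i(v)=r_i(u)=0$. Put
$$d_i=r_i(u)-r_i(v),\qquad d_i^{\pm}=\max\{\pm d_i,0\},\qquad w_i=\min\{r_i(u),r_i(v)\}-c_i(e)\ge0.$$
Then $r_i(v)-c_i(e)=w_i+d_i^-$ and $r_i(u)-c_i(e)=w_i+d_i^+$. By (1),
$$\sum_id_i^+=\sum_id_i^-=:\Delta,\qquad\xi(e)=\Delta+\sum_iw_i. \tag{8}$$

*Interpolation.* Draw independent uniform switching times $\sigma_i\in(0,1)$. The *state* of colour $i$ at time $\tau\in[0,1]$ is the member of $P_i$ containing $v$ if $\tau<\sigma_i$, and the member containing $u$ if $\tau\ge\sigma_i$. If that member does not exist, the colour is absent. At time $\tau$, the colours are thus present independently, with probabilities
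$$r_i(\tau)=r_i(v)+\tau d_i.$$
Define the winner $W_\tau$ by the tournament rule, using these states, these probabilities and the same numbers $\theta_{ik}$. Then $W_0=W(v)$ and $W_1=W(u)$. Let
$$G(\tau)=\Pr[\,W_0\ne\bot,\ W_\tau\ne W_0\,].$$
We have $G(0)=0$, and we must bound $G(1)$.

Fix $\tau\in[0,1]$. Almost surely no $\sigma_i$ equals $\tau$ and no comparison between present colours is tied at time $\tau$. In that case the winner is constant near $\tau$. So $G$ is continuous on $[0,1]$, by bounded convergence. It therefore suffices to show that
$$\limsup_{\eta\downarrow0}\frac{G(\tau+\eta)-G(\tau)}{\eta}\le\frac54\,\xi(e)\qquad\text{for }0<\tau<1. \tag{9}$$

*The rate of loss.* Fix $\tau\in(0,1)$ and write $r_i=r_i(\tau)$. These numbers are positive, so the notation of Section 3.2 applies. For the same reason, at times near $\tau$ we may extend the relation "beats" to all pairs of colours, present or not.

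Say that $k$ *eliminates* $i$ if $k$ is present and beats $i$. At time $\tau$ this has probability $1-f_{ik}$. For fixed $i$, the pair $(P_i,\sigma_i)$ and the triples $(P_k,\sigma_k,\theta_{ik})$, $k\ne i$, are mutually independent.

We have
$$G(\tau+\eta)-G(\tau)\le\Pr[\,W_\tau\ne\bot,\ W_{\tau+\eta}\ne W_\tau\,].$$
In the event on the right, some colour $i$ wins at time $\tau$ and at least one of the following two things happens.

(i) *The state of $i$ changes.* This requires $\sigma_i\in(\tau,\tau+\eta]$, and that a member of $P_i$ contains $v$ but not $e$. The probability that $i$ wins at time $\tau$ and changes state is
$$\eta\,(w_i+d_i^-)\,F_i.$$

(ii) *Some $j\ne i$ eliminates $i$ at time $\tau+\eta$.* For given $i$ and $j$, the probability that $i$ wins at time $\tau$ and this happens is $r_iF_{ij}\,p_{ij}$. Here $p_{ij}$ is the probability that $j$ eliminates $i$ at time $\tau+\eta$ but not at time $\tau$.

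There are two contributions to $p_{ij}$. If $j$ is absent at time $\tau$, it must become present and beat $i$. This has probability at most $\eta(w_j+d_j^+)\,q(r_j,r_i)+o(\eta)$. If $j$ is present at time $\tau$, the comparison must change in its favour. This has probability at most
$$r_j\max\{0,\ q(r_j+\eta d_j,\,r_i+\eta d_i)-q(r_j,r_i)\}.$$
By (2), the difference here equals $\eta\big(d_j\,q_1(r_j,r_i)-d_i\,q_1(r_i,r_j)\big)+o(\eta)$. Since $q_1\ge0$, we conclude that
$$p_{ij}\le\eta\Big(w_j\,q(r_j,r_i)+d_j^+\,Q(r_j,r_i)+d_i^-\,r_j\,q_1(r_i,r_j)\Big)+o(\eta).$$

Sum (i) over all $i$, and (ii) over all ordered pairs $i\ne j$. Collecting terms, the left side of (9) is at most
$$\sum_iw_i\gamma_i+\sum_id_i^-\alpha_i+\sum_jd_j^+\beta_j.$$
By Lemma 4, the first sum is at most $\frac54\sum_iw_i$. If $\Delta=0$, the other two sums vanish. Otherwise they total at most
$$\Delta\Big(\max_{i:\,d_i<0}\alpha_i+\max_{j:\,d_j>0}\beta_j\Big)\le\tfrac54\Delta,$$
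because the maxima are taken over disjoint sets of colours. Now (8) gives (9). ∎

*Proof of Theorem 3.* Root $T$ anywhere. Every region has a unique highest vertex $v$. Either $v$ is the root, or its parent $u$ satisfies $W(u)\ne W(v)\ne\bot$. By Lemma 5,
$$\mathbb EN\le1+\tfrac54\sum_{e\in E}\xi(e).$$
Every subtree has one more vertex than it has edges. So (1) gives $\sum_e\sum_ic_i(e)=|V|-\lambda$. Hence
$$\sum_e\xi(e)=(|V|-1)-(|V|-\lambda)=\lambda-1.\qquad∎$$

## 4. Reducing to a linear number of leaves

Smaller kernels than the following one are known [1, 3, 16]. We give a proof because we must lift approximate solutions as well as optimal ones.

**Lemma 6.** Suppose $\mathrm{OPT}\ge1$. In polynomial time one can delete leaves to obtain an instance with the same optimum and at most $40t^2\,\mathrm{OPT}$ leaves. Every agreement forest of the smaller instance can be converted in polynomial time into an agreement forest of the original instance of no greater cost.

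*Proof.* A *chain* is a sequence $(x_1,\dots,x_\ell)$ of leaves outside $R$ such that $\{x_1,\dots,x_\ell\}$ agrees and, in every tree, the neighbours $p_1,\dots,p_\ell$ of these leaves are distinct and form a path in this order. Apply the following rules as long as possible, suppressing degree-two vertices after each deletion.

1. If leaves $a,b\notin R$ have a common neighbour in every tree, delete $b$.
2. If there is a chain of length $4t+2$, delete its last leaf.

Chains can be found by examining the paths of $T_1$. Deleting a leaf does not increase OPT. We show that a solution can be lifted through each rule without increasing its cost. This also shows that OPT is unchanged.

*Lifting through Rule 1.* Add $b$ to the block of $a$. No other block uses the pendant edge of $a$, and the enlarged block still agrees.

*Lifting through Rule 2.* Let $C=\{x_1,\dots,x_{4t+1}\}$ be the shortened chain. We first arrange that some block contains three elements of $C$.

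If no block does, then at least $2t+1$ blocks meet $C$. In each $T_h$, exactly two edges leave $T_h[C]$. Cut the forest along these $2t$ edges, adding at most $2t$ blocks by Lemma 2(a). Every block is now either contained in $C$ or has its subtree disjoint from $T_h[C]$ for all $h$. At least $2t+1$ blocks are contained in $C$. Replacing them by the single block $C$ gives an agreement forest of no greater cost than the one we started with.

Now let a block $B$ contain $x_a,x_b,x_c$ with $a<b<c$. In every tree, subdivide $p_bp_{b+1}$ and attach a new leaf there. Add this leaf to $B$. The subdivided edge lies in $T_h[B]$, so disjointness is preserved. In $T_h|(B\cup R)$, the new leaf is attached to the first edge of the path from the neighbour of $x_b$ to $x_c$. This edge does not depend on $h$, so the enlarged block agrees. Renaming the chain leaves in order recovers the instance before the deletion.

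*Size.* Suppose neither rule applies, and take an optimal forest, with $d+1$ blocks where $d=\mathrm{OPT}$. In $T_h$, contract each subtree $T_h[B]$ to a vertex. If the resulting tree has $g$ other vertices, these all have degree three. So the contracted vertices have total degree $2(d+g)-3g\le2d$. Hence the subtrees $T_h[B]$ contain at most $2d$ vertices of degree two in total.

Call an edge of $U_B$ *dirty* if it is subdivided in some $T_h[B]$ or is incident with a leaf in $R$. Over all blocks there are at most $2td+1$ dirty edges.

Consider a block with $|B|\ge4$ and $D$ dirty edges. Let $U'$ be $U_B$ with its leaves removed, so $U'$ has $|B|-2\ge2$ vertices. Each leaf of $U'$ carries two pendant edges of $U_B$, and one of them is dirty because Rule 1 does not apply. Thus $U'$ has at most $D$ leaves and at most $D-2$ vertices of degree three. Its vertices of degree two induce at most $2D$ paths, and each of them carries one leaf of $U_B$.

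From these paths, remove the dirty edges and the vertices whose pendant edge is dirty. This removes at most $D$ vertices and leaves at most $3D$ paths. The leaves carried by a remaining path form a chain, so the path has at most $4t+1$ vertices. Therefore
$$|B|-2\le(2D-2)+D+3D(4t+1),$$
that is, $|B|\le3D(4t+2)$. Summing over all blocks, and using $t\ge2$ and $d\ge1$, the number of leaves is at most
$$3(d+1)+3(4t+2)(2td+1)\le40t^2d.\qquad∎$$

## 5. Proof of Theorem 1

If all input trees are equal, return $\{X\}$. Otherwise $\mathrm{OPT}\ge1$, and by Lemma 6 we may assume $n\le40t^2\,\mathrm{OPT}$. Put
$$s=\lceil10t^2(t+3)/\varepsilon\rceil.$$

### Step 1: cut the first tree into a forest

Root $T_1$ at a leaf. While the component of the root contains more than $2s$ elements of $X$, take a lowest non-root vertex of this component that has at least $s$ of these elements below it, and delete its parent edge. The detached component contains between $s$ and $2s$ elements of $X$.

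This partitions $X$ into nonempty sets $S_1,\dots,S_m$ of size at most $2s$. The subtrees $T_1[S_i]$ are pairwise disjoint, and the number of deleted edges is
$$m-1\le\frac ns\le\frac{4\varepsilon}{t+3}\,\mathrm{OPT}. \tag{10}$$

### Step 2: solve a configuration program

Let $\mathcal A_i$ be the set of all agreement forests on $S_i$. Each is determined by a set of edges of $T_1|S_i$. So $|\mathcal A_i|\le2^{4s}$, and $\mathcal A_i$ can be listed. Say that $\Phi\in\mathcal A_i$ *covers* a vertex $v$ of $T_h$ if $v\in T_h[B]$ for some $B\in\Phi$. Solve the linear program
$$\begin{aligned}
\text{minimise}\quad&\sum_i\sum_{\Phi\in\mathcal A_i}|\Phi|\,z_{i,\Phi}\\
\text{subject to}\quad&\sum_{\Phi\in\mathcal A_i}z_{i,\Phi}=1&&(1\le i\le m),\\
&\sum_i\ \sum_{\Phi\in\mathcal A_i\text{ covering }v}z_{i,\Phi}\le1&&(2\le h\le t,\ v\in V(T_h)),\\
&z\ge0.
\end{aligned}$$
Let $\lambda$ be its optimal value.

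Cut an optimal agreement forest along the $m-1$ edges deleted in Step 1. By Lemma 2(a), the result has at most $\mathrm{OPT}+m$ blocks. Each block lies in one $S_i$, so this forest gives a feasible integral solution. Hence
$$\lambda-1\le\mathrm{OPT}+m-1. \tag{11}$$

### Step 3: fill the unused capacity

View an optimal solution as independent random forests $\Phi_i\in\mathcal A_i$. Store each distribution as a list of weighted outcomes. For $h\ge2$, the family
$$P_i^h=\{T_h[B]:B\in\Phi_i\}$$
is a random packing of $T_h$, and $\sum_ir_i(v)\le1$ at every vertex. Equality holds at every leaf, since a leaf in $S_i$ is always covered by colour $i$ and never by another colour. We enlarge the subtrees until (1) holds everywhere.

Root $T_h$ at a leaf and process its internal vertices from the top down. Let $v$ be the current vertex and $u$ its parent, so that $\sum_ir_i(u)=1$. Then
$$\sum_i\Pr[\,i\text{ is present at }u\text{ but not at }v\,]\ge\sum_i\big(r_i(u)-r_i(v)\big)=1-\sum_ir_i(v).$$
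Among the outcomes counted on the left, greedily select outcomes of total weight exactly $1-\sum_ir_i(v)$. This requires splitting at most one outcome into two copies. In each selected outcome, add $v$ and the edge $uv$ to the subtree containing $u$. Now (1) holds at $v$, and the probabilities at other vertices are unchanged.

Do this for $h=2,\dots,t$. Only $O(tn)$ outcomes are added, and all weights keep the common denominator of the original solution. Each outcome of colour $i$ now specifies $\Phi_i$ and packings $P_i^2,\dots,P_i^t$. The packing $P_i^h$ has one member $K_B^h$ for each $B\in\Phi_i$, and the elements of $X$ in $K_B^h$ are exactly those of $B$. The distribution of $\Phi_i$ is unchanged.

### Step 4: round

Sample one outcome for each colour, independently. Let $\Phi=\bigcup_i\Phi_i$. This is a partition of $X$ into agreeing sets, with $\mathbb E|\Phi|=\lambda$. Its blocks span disjoint subtrees of $T_1$, because each $\Phi_i$ is an agreement forest and the subtrees $T_1[S_i]$ are disjoint.

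For each $h\ge2$, run the tournament of Section 3 on $P_1^h,\dots,P_m^h$, and let $N_h$ be the number of regions. At a leaf $x\in B\in\Phi_i$ only colour $i$ is present, so the winner is $(i,K_B^h)$. Thus every leaf lies in a region, and leaves of different blocks of $\Phi$ lie in different regions.

Regions are disjoint subtrees of $T_h$. They therefore induce a convex partition $\mathcal P_h(B)$ of each $B\in\Phi$, and
$$\sum_{B\in\Phi}|\mathcal P_h(B)|\le N_h.$$
Replace each $B\in\Phi$ by the common refinement of $\mathcal P_2(B),\dots,\mathcal P_t(B)$. Output the resulting partition $\mathcal F$.

**Feasibility.** Every part of $\mathcal F$ is a subset of an agreeing set, so it agrees. Two parts of the same block of $\Phi$ span disjoint subtrees in every tree, by Lemma 2(b). Two parts of different blocks span disjoint subtrees of $T_1$, since the blocks do. For $h\ge2$ they lie in different regions of $T_h$, so they span disjoint subtrees there too. Hence $\mathcal F$ is an agreement forest on $X$.

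**Cost.** By Lemma 2(b),
$$|\mathcal F|\le M:=|\Phi|+\sum_{h=2}^t\big(N_h-|\Phi|\big).$$
Theorem 3 gives $\mathbb EN_h-\lambda\le(\lambda-1)/4$. Combining this with (10) and (11),
$$\mathbb EM-1\le\frac{t+3}{4}(\lambda-1)\le\frac{t+3}{4}(\mathrm{OPT}+m-1)\le\Big(\frac{t+3}{4}+\varepsilon\Big)\mathrm{OPT}.$$

### Step 5: derandomise

The thresholds $q(r_i(v),r_k(v))$ are rational numbers, fixed after Step 3. For each tournament variable $\theta_{ik}$, it only matters in which of $O(n)$ intervals between consecutive thresholds it lies. The algorithm thus makes $O(tm^2)$ independent choices, each from an explicit finite list.

Regions are subtrees, so in each $T_h$,
$$N_h=\sum_v\mathbf 1[W(v)\ne\bot]-\sum_{uv\in E(T_h)}\mathbf 1[W(u)=W(v)\ne\bot].$$
Split each of these events according to the winning colour $i$. The resulting event is the intersection of a condition on the outcome of colour $i$ and, for every $k\ne i$, a condition on $\theta_{ik}$ and the outcome of colour $k$. These conditions are independent, and they remain independent after any of the choices are fixed. The conditional probability of the event is therefore a product of $m$ factors, each computable from the lists.

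It follows that conditional expectations of $M$ can be computed exactly in time polynomial in the size of the linear program. Fix the choices one at a time, never increasing the conditional expectation of $M$. The resulting forest has at most $\mathbb EM$ blocks.

All steps take time $2^{O(s)}(tn)^{O(1)}=2^{O(t^3/\varepsilon)}n^{O(1)}$. This proves Theorem 1. ∎

## 6. Concluding remarks

For two trees, taking $\varepsilon=1/\log_2 n$ gives a polynomial-time algorithm with ratio $5/4+o(1)$. The constants in the running time are large, and we make no claim of practical efficiency.

The constant in Theorem 3 is optimal for every rule that awards each vertex to at most one of the sampled subtrees containing it. Take a star with $L$ leaves of each of two colours. With probability 1/2, a colour takes the subtree formed by its leaves and the centre. Otherwise it takes its $L$ leaves as singletons. Then (1) holds and $\lambda-1=L$. There are always at least $L+1$ regions, and with probability 1/4 there are $2L$. So $\mathbb EN-1\ge(5L-1)/4$.

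This example limits the rounding theorem only. Whether the TBR or rSPR distance can be approximated within a factor below 5/4 remains open.

## References

1. B. L. Allen, M. Steel. Subtree transfer operations and their induced metrics on evolutionary trees. *Ann. Comb.* 5 (2001), 1–15.
2. M. L. Bonet, K. St. John, R. Mahindru, N. Amenta. Approximating subtree distances between phylogenies. *J. Comput. Biol.* 13 (2006).
3. M. Bordewich, C. Semple. On the computational complexity of the rooted subtree prune and regraft distance. *Ann. Comb.* 8 (2005), 409–423.
4. G. Călinescu, C. G. Fernandes, B. Reed. Multicuts in unweighted graphs and digraphs with bounded degree and bounded tree-width. *J. Algorithms* 48 (2003).
5. G. Călinescu, H. Karloff, Y. Rabani. An improved approximation algorithm for multiway cut. *J. Comput. Syst. Sci.* 60 (2000).
6. Z.-Z. Chen, Y. Harada, L. Wang. A new 2-approximation algorithm for rSPR distance. *ISBRA* 2017.
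7. Z.-Z. Chen, E. Machida, L. Wang. An approximation algorithm for rSPR distance. *COCOON* 2016.
8. J. Chen, F. Shi, J. Wang. Approximating maximum agreement forest on multiple binary trees. *Algorithmica* 76 (2016), 867–889.
9. J. Dempsey, L. van Iersel, M. Jones, N. Zeh. A simple 4-approximation algorithm for maximum agreement forests on multiple unrooted binary trees. arXiv:2409.08440 (2024).
10. U. Feige, J. Vondrák. Approximation algorithms for allocation problems: improving the factor of 1 − 1/e. *FOCS* 2006.
11. M. Frohn, S. Kelk, S. Vychytilova. A branch-&-price approach to the unrooted maximum agreement forest problem. arXiv:2410.04122 (2024).
12. J. Hein, T. Jiang, L. Wang, K. Zhang. On the complexity of comparing evolutionary trees. *Discrete Appl. Math.* 71 (1996), 153–169.
13. K. T. Huber, S. Linz, V. Moulton. Cherry picking in forests: a new characterization for the unrooted hybrid number of two phylogenetic trees. *Discrete Math. Theor. Comput. Sci.* 27:2 (2025), #15.
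14. L. van Iersel, S. Kelk, G. Stamoulis, L. Stougie, O. Boes. On unrooted and root-uncertain variants of several well-known phylogenetic network problems. *Algorithmica* 80 (2018).
15. D. R. Karger, P. Klein, C. Stein, M. Thorup, N. E. Young. Rounding algorithms for a geometric embedding of minimum multiway cut. *Math. Oper. Res.* 29 (2004).
16. S. Kelk, R. Meuwese, L. van Iersel. A kernel for the maximum agreement forest problem on multiple binary phylogenetic trees. arXiv:2602.22281 (2026).
17. N. Olver, F. Schalekamp, S. van der Ster, L. Stougie, A. van Zuylen. A duality based 2-approximation algorithm for maximum agreement forest. *Math. Program.* 198 (2023), 811–853.
18. F. Schalekamp, A. van Zuylen, S. van der Ster. A duality based 2-approximation algorithm for maximum agreement forest. *ICALP* 2016.
19. F. Shi, Q. Feng, J. You, J. Wang. Improved approximation algorithm for maximum agreement forest of two rooted binary phylogenetic trees. *J. Comb. Optim.* 32 (2016), 111–143.
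20. F. Shi, Y. Peng, X. Zeng, J. Liu, Q. Feng, J. Wang. Balanced divide and conquer for rooted maximum agreement forests. arXiv:2611.27160 (2026).
21. C. Whidden, N. Zeh. A unifying view on approximation and FPT of agreement forests. *WABI* 2009, LNCS 5724, 390–402.
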